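\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\swapnumbers
\newtheorem{thm}{Theorem}[section]
\newtheorem*{nnthm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\mdl}[1]{\mathcal{#1}}
\renewcommand{\O}{\mathscr{O}}
\newcommand{\sL}{\mathscr{L}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\Fib}{\mathcal{F}\mathit{ib}}
\DeclareMathOperator{\Jac}{\mathcal{J}\mathit{ac}}

\title{Deformations of products and non-liftable elliptic surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

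\begin{abstract}
We give a short proof of Partsch's theorem that there are elliptic fibre bundles of Kodaira dimension one, in characteristic two and three, without a formal lifting to characteristic zero. The argument takes place on a product of two curves and rests on the K\"unneth formula. It covers all of Partsch's examples at once, and shows that they deform only over rings in which $p=0$.
\end{abstract}

\maketitle

\section{Introduction}

Katsura and Ueno \cite{KU} raised the question whether elliptic surfaces of Kodaira dimension one in characteristic $p$ always lift to characteristic zero. Partsch \cite{Pa} showed that the answer is no for $p=2$ and $p=3$. The purpose of this article is to give a simpler proof of his theorem.

Let $E$ be an elliptic curve over an algebraically closed field $k$ of characteristic $p$, and let $G$ be a group of automorphisms of $E$ fixing the origin. If $G$ acts freely on a smooth projective connected curve $C$, the quotient by the diagonal action
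\begin{equation}\label{quotient}
 X=(E\times C)/G
\end{equation}
is a smooth projective surface, elliptically fibred over $C/G$.

\begin{nnthm}[\ref{main}]
If $G$ is non-abelian, then $X$ is a Jacobian elliptic fibre bundle of Kodaira dimension one, and it deforms only over rings in which $p=0$. In particular, $X$ has no formal lifting to characteristic zero. Such surfaces exist for $p=2$ and $p=3$.
\end{nnthm}

The surfaces $J$, $J_G$ and $J_Q$ of \cite[Theorem 5.6]{Pa} are all of this form.

The only earlier proof known to us is Partsch's, which classifies the deformations of elliptic fibre bundles. He describes the Jacobian ones by modular curves and Galois twists, and relates the others to them through the relative Picard scheme and the cohomology of torsors. He then extends the fibration to an arbitrary deformation, by comparing tangent spaces of deformation functors and using pluricanonical maps. The obstruction comes from Weierstra\ss{} equations, and the curve $C$ from a theorem of Pacheco and Stevenson \cite{PS} on fundamental groups.

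We use none of these tools, and we never extend the fibration of $X$. Instead, we cover $C$ by two affine open sets and show that every deformation of $E\times C$ is a product over each of them, with the same first factor $\mdl E$ (Proposition \ref{product}). For the covering of a deformation of $X$, it follows that $G$ acts on $\mdl E$. A commutator acts trivially on the Lie algebra of $\mdl E$, and this forces $p=0$. The curve $C$ is supplied by Bertini's theorem.

Several of the ideas are older. Proving non-liftability by lifting a Galois covering goes back to Serre \cite{Se2}, and is also Partsch's strategy. The three non-zero summands in \eqref{kuenneth} below are those he counts in the proof of \cite[Proposition 5.5]{Pa}. The K\"unneth formula is the usual tool for deforming products; see \cite{BHPS} and \cite{AZ} for cases in which every deformation remains a product. Lemma \ref{commutator} adapts the classical proof that $\End(E)$ is commutative in characteristic zero \cite[III.5.6]{Si}, and Lemma \ref{curves} is the Godeaux--Serre construction \cite{Se1} carried out on $E\times E$.

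The proof is complete at the end of Section \ref{sec-nonlift}. As a supplement, Section \ref{sec-general} gives short proofs of the two general results on fibre bundles through which the original argument passes \cite[Theorems 4.3 and 5.2]{Pa}. We do not discuss the further applications in \cite{Pa}, to Oort's conjecture and to bielliptic surfaces.

\section{Preliminaries}

\subsection*{Notations}
Throughout, $k$ is algebraically closed of characteristic $p>0$, and $\Lambda$ is a local Artinian ring with residue field $k$. Schemes are Noetherian. For an elliptic curve, $\Aut$ and $\End$ refer to maps preserving the origin. An \emph{elliptic fibre bundle} is a morphism which, \'etale locally on the base, is a product with an elliptic curve. It is \emph{Jacobian} if it has a section.

A \emph{deformation} of a $k$-scheme $Y$ is a flat $\Lambda$-scheme $\mdl Y$ with an identification $\mdl Y\otimes_\Lambda k=Y$. If $Y$ is smooth, proper or affine, then so is $\mdl Y$. A morphism between deformations which reduces to the identity is an isomorphism. A deformation of an elliptic curve is made into an elliptic curve by choosing a lift of the origin. A \emph{formal lifting} over a Noetherian local ring $(R,\mathfrak m)$ with residue field $k$ is a compatible system of deformations over the rings $R/\mathfrak m^n$.

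A \emph{small extension} is a surjection $\Lambda\to\Lambda_0$ whose kernel has length one; we fix a generator $t$ of the kernel. A \emph{lifting} of a deformation $\mdl Y_0$ over $\Lambda_0$ is a flat $\Lambda$-scheme $\mdl Y$ with an identification $\mdl Y\otimes_\Lambda\Lambda_0=\mdl Y_0$. Isomorphisms of deformations and of liftings must respect the identifications. Products are taken over the base ring.

\medskip
We need three textbook results.

\begin{thm}[{\cite[I, 5.5 and 8.3]{SGA1}}]\label{etale}
For a deformation $\mdl X$ of $X$, reduction is an equivalence between \'etale $\mdl X$-schemes and \'etale $X$-schemes.
\end{thm}

\begin{thm}[{\cite[III, 6.3]{SGA1}}]\label{KS}
Let $Y$ be a smooth separated $k$-scheme, $\Lambda\to\Lambda_0$ a small extension, and $\mdl Y_0$ a deformation of $Y$ over $\Lambda_0$. If $H^2(Y,\Theta_Y)=0$, then $\mdl Y_0$ has a lifting. Whenever liftings exist, $H^1(Y,\Theta_Y)$ acts simply transitively on their isomorphism classes.
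\end{thm}

We write this action as $\mdl Y\mapsto\mdl Y+\xi$. It reglues $\mdl Y$ by the automorphisms $1+t\xi_{ij}$, where $(\xi_{ij})$ is a \v Cech cocycle for $\xi$. Hence it commutes with restriction to open subsets, and on a product it satisfies
\begin{equation}\label{action}
 (\mdl Y\times\mdl Z)+\pr_1^*\xi\simeq(\mdl Y+\xi)\times\mdl Z .
\end{equation}

\begin{thm}[{Rigidity, \cite[Corollaries 6.2 and 6.4]{GIT}}]\label{rigid}
Let $A$ and $A'$ be elliptic curves over a connected scheme $S$. Two $S$-morphisms $A\to A'$ which agree on one fibre differ by translation by a section of $A'$. An $S$-morphism preserving the origin is a homomorphism.
\end{thm}

\section{Deformations of trivial elliptic fibre bundles}\label{sec-product}

Let $E$ be an elliptic curve over $k$, let $C$ be a smooth projective connected curve of genus at least two, and put $Y=E\times C$. Fix a covering $C=U\cup V$ by two affine open sets. For a deformation $\mdl Y$ of $Y$, we write $\mdl Y_U$ and $\mdl Y_V$ for the open subschemes supported on $E\times U$ and $E\times V$.

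\begin{prop}\label{product}
For every deformation $\mdl Y$ of $Y$ over $\Lambda$, there are deformations $\mdl E$, $\mdl U$, $\mdl V$ of $E$, $U$, $V$ and isomorphisms of deformations
\[ \mdl Y_U\simeq\mdl E\times\mdl U,\qquad \mdl Y_V\simeq\mdl E\times\mdl V. \]
\end{prop}

\begin{proof}
We use induction on the length of $\Lambda$, the case $\Lambda=k$ being trivial. Choose a small extension $\Lambda\to\Lambda_0$. By induction, $\mdl Y_0=\mdl Y\otimes_\Lambda\Lambda_0$ is glued from two products $\mdl E_0\times\mdl U_0$ and $\mdl E_0\times\mdl V_0$ along an isomorphism
\[ \varphi_0\colon\mdl E_0\times\mdl U_0^\circ\to\mdl E_0\times\mdl V_0^\circ \]
which reduces to the identity. Here ${}^\circ$ denotes the affine open subscheme supported on $U\cap V$. We have
\begin{equation}\label{gluing}
 \varphi_0(x,u)=(x+a_0(u),\,b_0(u))
\end{equation}
for some morphisms $a_0\colon\mdl U_0^\circ\to\mdl E_0$ and $b_0\colon\mdl U_0^\circ\to\mdl V_0^\circ$. For the first component this is rigidity over the base $\mdl U_0^\circ$. For the second it holds because $\mdl V_0^\circ$ is affine and every function on $\mdl E_0\times\mdl U_0^\circ$ comes from $\mdl U_0^\circ$.

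We first construct one lifting of $\mdl Y_0$ of the required shape. Since $H^2$ vanishes on curves, $\mdl E_0$, $\mdl U_0$, $\mdl V_0$ have liftings $\mdl E'$, $\mdl U$, $\mdl V$. A morphism from an affine scheme to a smooth one always lifts. So we can lift the origin of $\mdl E_0$, and lift $a_0$ and $b_0$ to $a\colon\mdl U^\circ\to\mdl E'$ and $b\colon\mdl U^\circ\to\mdl V^\circ$. Now glue $\mdl E'\times\mdl U$ to $\mdl E'\times\mdl V$ along the isomorphism $(x,u)\mapsto(x+a(u),b(u))$. With only two charts there is no cocycle condition, and by \eqref{gluing} we obtain a lifting $\mdl Y'$ of $\mdl Y_0$.

By Theorem \ref{KS}, we have $\mdl Y\simeq\mdl Y'+\xi$ for some $\xi\in H^1(Y,\Theta_Y)$. The K\"unneth formula for $\Theta_Y=\pr_1^*\Theta_E\oplus\pr_2^*\Theta_C$ reads
\begin{equation}\label{kuenneth}
\begin{split}
 H^1(Y,\Theta_Y)={}&H^1(\Theta_E)\ \oplus\ \bigl(H^0(\Theta_E)\otimes H^1(\O_C)\bigr)\\
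 &\oplus\ H^1(\Theta_C)\ \oplus\ \bigl(H^1(\O_E)\otimes H^0(\Theta_C)\bigr).
\end{split}
\end{equation}
The fourth summand is zero, because $C$ has genus at least two. The second and third restrict to zero on $E\times U$ and on $E\times V$, because $U$ and $V$ are affine. On both charts, $\xi$ therefore agrees with $\pr_1^*\eta$, where $\eta\in H^1(\Theta_E)$ is its first component. By \eqref{action}, the assertion holds with $\mdl E=\mdl E'+\eta$.
\end{proof}

\begin{cor}\label{autos}
Let $\mdl Y$ and $\mdl E$ be as above, let $\alpha\in\Aut(E)$, and let $\beta$ be an automorphism of $C$. If $\alpha\times\beta$ lifts to a $\Lambda$-automorphism $\sigma$ of $\mdl Y$, then $\alpha$ lifts to an element of $\End(\mdl E)$.
\end{cor}

\begin{proof}
Choose a closed point $c\in U\cap\beta^{-1}(U)$ and lift it to $s\in\mdl U(\Lambda)$. Then $\sigma$ maps $\mdl E\times\{s\}$ into the open subscheme $\mdl Y_U\simeq\mdl E\times\mdl U$, as can be checked on the underlying sets. Thus $h(x)=\pr_1\sigma(x,s)$ defines a morphism $\mdl E\to\mdl E$ lifting $\alpha$. The morphism $h-h(0)$ also lifts $\alpha$, and it preserves the origin.
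\end{proof}

\section{Non-liftable elliptic surfaces}\label{sec-nonlift}

The obstruction is the same in both characteristics.

\begin{lemma}\label{commutator}
Let $\mdl E$ be an elliptic curve over $\Lambda$ with reduction $E$, and let $G\subset\Aut(E)$ be a non-abelian subgroup. If every element of $G$ lifts to $\End(\mdl E)$, then $p=0$ in $\Lambda$.
\end{lemma}

\begin{proof}
By rigidity, reduction identifies $\End(\mdl E)$ with a subring of $\End(E)$. This subring contains $G$. The action on the Lie algebra is a ring homomorphism
\[ \chi\colon\End(\mdl E)\to\End_\Lambda(\Lie\mdl E)=\Lambda . \]
The commutator subgroup of the finite group $G$ is non-trivial, so it contains an element $\gamma$ of prime order $\ell$. Since $\Lambda$ is commutative, $\chi(\gamma)=1$. Since $\End(E)$ has no zero divisors, $\gamma^\ell=1$ and $\gamma\neq1$ imply
\[ 1+\gamma+\dots+\gamma^{\ell-1}=0 . \]
Applying $\chi$ gives $\ell=0$ in $\Lambda$. Then $\ell=0$ in $k$ as well, so $\ell=p$.
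\end{proof}

Next we provide the groups and the curves. In both cases below, $E$ is the elliptic curve with $j$-invariant $0$; compare \cite[Appendix A]{Si}.

\subsubsection*{Characteristic three}
The curve $y^2=x^3-x$ has the automorphisms $(x,y)\mapsto(x+1,y)$ and $(x,y)\mapsto(-x,iy)$, where $i^2=-1$. They do not commute, and they generate $\Aut(E)=\Z/3\Z\rtimes\Z/4\Z$. Partsch's surface $J$ is \eqref{quotient} for this group.

\subsubsection*{Characteristic two}
The curve $y^2+y=x^3$ has the eight automorphisms
\[ (x,y)\mapsto(x+r,\ y+r^2x+s),\qquad r\in\mathbb F_4,\quad s^2+s=r^3, \]
which form a quaternion group $Q$. Two of them with distinct non-zero values of $r$ do not commute. Partsch's surfaces $J_Q$ and $J_G$ are \eqref{quotient} for $Q$ and for $\Aut(E)$.

\begin{lemma}\label{curves}
Every subgroup $G\subset\Aut(E)$ acts freely on some smooth projective connected curve.
\end{lemma}

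\begin{proof}
Let $G$ act diagonally on $E\times E$. An element $\gamma\ne1$ has finitely many fixed points, because $1-\gamma$ is an isogeny. Hence, outside a finite subset $\Sigma$ of the projective surface $S=(E\times E)/G$, the finite map $q\colon E\times E\to S$ is an \'etale Galois covering with group $G$, and $S$ is smooth. By Bertini's theorem \cite[II.8.18 and II.8.18.1]{Ha}, a general hyperplane section $B\subset S$ is smooth and avoids $\Sigma$. Then $C=q^{-1}(B)$ is smooth, and $G$ acts freely on it. As an ample divisor on a smooth projective surface, $C$ is connected \cite[III.7.9]{Ha}.
\end{proof}

\begin{thm}\label{main}
Let $G\subset\Aut(E)$ be a non-abelian group acting freely on a smooth projective connected curve $C$. Then $X=(E\times C)/G$ is a Jacobian elliptic fibre bundle of Kodaira dimension one over $B=C/G$. If $X$ has a deformation over $\Lambda$, then $p=0$ in $\Lambda$. In particular, $X$ has no formal lifting to characteristic zero. Such surfaces exist for $p=2$ and $p=3$.
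\end{thm}

\begin{proof}
Existence follows from Lemma \ref{curves} and the groups listed before it.

The genus of $C$ is at least two. Indeed, every automorphism of $\mathbb P^1$ has a fixed point, and automorphisms of a genus one curve without fixed points are translations, which commute. The map $X\to B$ becomes $E\times C\to C$ after the \'etale base change $C\to B$, and the origin of $E$ gives it a section. The Kodaira dimension of $X$ is that of its finite \'etale covering $Y=E\times C$, namely one.

Let $\mdl X$ be a deformation of $X$ over $\Lambda$. By Theorem \ref{etale}, the covering $Y\to X$ lifts, together with its $G$-action, to an \'etale covering $\mdl Y\to\mdl X$. Thus $\mdl Y$ is a deformation of $Y$. Let $\mdl E$ be the elliptic curve given by Proposition \ref{product}. Every element of $G$ lifts to $\End(\mdl E)$ by Corollary \ref{autos}, so $p=0$ in $\Lambda$ by Lemma \ref{commutator}.

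Finally, if $X$ has a formal lifting over $(R,\mathfrak m)$, then $p\in\bigcap_n\mathfrak m^n=0$.
\end{proof}

\begin{rem}
In characteristic three, Partsch finds an example whose base has genus two. This too can be obtained directly. On an ordinary elliptic curve $F$, the sign involution and a translation of order three generate a group $S_3$. The covering $F\to F/S_3=\mathbb P^1$ has four branch points, each with ramification index two. Let $B$ be the double covering of $\mathbb P^1$ branched at these points and at two more; it has genus two. The normalized pullback of $F$ to $B$ is \'etale by Abhyankar's lemma, and it is connected because of the two extra branch points. We get a surjection $\pi_1(B)\to S_3$. Its sign character lifts to $\Z/4\Z$, since $\Pic^0(B)$ is $2$-divisible. The image of the resulting homomorphism
\[ \pi_1(B)\to S_3\times_{\Z/2\Z}\Z/4\Z\simeq\Aut(E) \]
has order divisible by $3$ and by $4$, so it is the whole group.
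\end{rem}

\section{Deformations of arbitrary elliptic fibre bundles}\label{sec-general}

Nothing in this section is needed for Theorem \ref{main}. Let $f\colon X\to B$ be any elliptic fibre bundle over a proper connected curve, and let $\sL=R^1f_*\O_X$.

We recall some standard facts. The Jacobian $\Pic^0$ of a smooth proper family of genus one curves is an elliptic curve over the base, and its formation commutes with base change \cite[\S9.4]{BLR}. A section identifies the family with its Jacobian. If $J$ is the Jacobian of $f$, then $\sL\simeq\Lie(J/B)$ and $\Theta_{X/B}\simeq f^*\sL$, and the discriminant of $J$ trivializes $\sL^{\otimes12}$. Theorem \ref{KS} also holds for liftings of $X$ over a given deformation of $B$, with $\Theta_{X/B}$ as tangent sheaf \cite[III, 6.3]{SGA1}.

Let $\Fib_{X/B}$ be the functor of deformations $\mdl X\to\mdl B$ of $f$, and let $\Jac_{J/B}$ be the functor of deformations of $J\to B$ with its zero section. As in \cite[Definition 4.1]{Pa}, isomorphisms are taken over $\mdl B$.

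\begin{thm}\label{smooth}
The map $\Pic^0\colon\Fib_{X/B}\to\Jac_{J/B}$ is formally smooth, and its tangent map has kernel $H^1(B,\sL)$. Thus the dimensions of the tangent spaces differ by $h^1(B,\Lie(J/B))$.
\end{thm}

\begin{proof}
Take a small extension $\Lambda\to\Lambda_0$, a deformation $\mdl X_0\to\mdl B_0$ with Jacobian $\mdl J_0$, and an elliptic curve $\mdl J\to\mdl B$ lifting $\mdl J_0\to\mdl B_0$. It suffices to show that the liftings of $\mdl X_0$ over $\mdl B$ with Jacobian $\mdl J$ form a non-empty torsor under $H^1(B,\sL)$.

An affine scheme $U$ \'etale over $B$ lifts uniquely to a scheme $\mdl U$ \'etale over $\mdl B$. Let $P(U)$ and $P'(U)$ be the sets of isomorphism classes of liftings over $\mdl U$ of the schemes $\mdl X_0|_U$ and $\mdl J_0|_U$. We have $H^2(X_U,f^*\sL)=0$ and $H^1(X_U,f^*\sL)=H^0(U,\sL^{\otimes2})$, and likewise for $J$. So both sets are non-empty torsors under $H^0(U,\sL^{\otimes2})$, compatibly with pullback. Therefore $P$ and $P'$ are sheaves for affine \'etale coverings.

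If $X_U$ has a section, this section extends to $\mdl X_0|_U$ and then to every lifting, and identifies each of them with its Jacobian. For such $U$, the map $\Pic^0\colon P(U)\to P'(U)$ is bijective. Sections exist \'etale locally, so it is bijective for all $U$.

Now cover $B$ by two affine open sets $U$ and $V$. The liftings of $\mdl X_0|_U$ and $\mdl X_0|_V$ corresponding to $\mdl J$ are isomorphic over $U\cap V$, so they glue to a lifting $\mdl X$. Its Jacobian is isomorphic to $\mdl J$ over $U$ and over $V$. After a translation, these isomorphisms preserve the origin, and then they glue by rigidity. By the same reasoning, $\mdl X+\xi$ has Jacobian $\mdl J$ exactly when $\xi$ vanishes over $U$ and $V$. This means that $\xi$ lies in the kernel of $H^1(X,f^*\sL)\to H^0(B,\sL^{\otimes 2})$, which is $H^1(B,\sL)$ by the Leray spectral sequence.
\end{proof}

The second result follows from a known criterion for extending a fibration, the vanishing of $\Hom(\Omega^1_B,R^1f_*\O_X)$; compare \cite[\S3]{BHPS}. We include the argument.

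\begin{thm}\label{extend}
Suppose that $B$ is smooth of genus at least two. Then $f$ extends to every deformation $\mdl X$ of $X$, uniquely up to unique isomorphism of the base.
\end{thm}

\begin{proof}
We show by induction on the length of $\Lambda$ that the ringed space $\mdl B=(B,f_*\O_{\mdl X})$ is a deformation of $B$. For $\Lambda=k$ this says $f_*\O_X=\O_B$. For a small extension $\Lambda\to\Lambda_0$ we have an exact sequence
\[ 0\to\O_B\xrightarrow{\ t\ }f_*\O_{\mdl X}\to\O_{\mdl B_0}\xrightarrow{\ \delta\ }\sL . \]
If $h_i$ are local lifts to $\O_{\mdl X}$ of a section $h$ of $\O_{\mdl B_0}$, then $\delta(h)$ is the class of the cocycle $(h_i-h_j)/t$. Hence $\delta$ is a $\Lambda_0$-derivation, that is, an element of $\Hom(\Omega^1_B,\sL)$. This group is zero, because $\deg\sL=0<\deg\Omega_B^1$. So $\O_{\mdl B}$ is a square-zero extension of $\O_{\mdl B_0}$ by $t\O_{\mdl B}\simeq\O_B$. Thus $\mdl B$ is a scheme, and it is flat over $\Lambda$ by the local criterion. The natural map $\mdl X\to\mdl B$ extends $f$.

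Any other extension $\mdl X\to\mdl B'$ factors uniquely through a morphism $\mdl B\to\mdl B'$. This morphism reduces to the identity, so it is an isomorphism.
\end{proof}

\end{document}
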